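\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
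\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\Rdim}{Rdim}
\DeclareMathOperator{\Ddim}{Ddim}
\DeclareMathOperator{\LSdim}{\underline{\mathrm{Sdim}}}
\DeclareMathOperator{\USdim}{\overline{\mathrm{Sdim}}}

\title{Dimensions of triangulated categories in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the upper and lower Serre dimensions are semi-continuous in every family of smooth and compact dg algebras, as Elagin and Lunts expected. The semi-continuity is effective in the sense of computability theory. We also prove a converse: over a field that is not algebraic over a finite field, every effectively semi-continuous function with sufficiently large values is the Serre dimension of a family. The Rouquier and diagonal dimensions, contrary to expectation, are not semi-continuous.
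\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a smooth and compact dg algebra over a commutative ring $R$, h-projective as a complex of $R$-modules. We call it a \emph{family} over $R$ and denote its fibre at $x\in\Spec R$ by $A_x$. Elagin and Lunts \cite{EL} ask how the following invariants of the category $\Perf(A_x)$ depend on $x$: the Rouquier dimension $\Rdim$, the diagonal dimension $\Ddim$, and the upper and lower Serre dimensions $\USdim$ and $\LSdim$.

Their result is \cite[Theorem 5.17]{EL}. For Noetherian $R$, specialization cannot decrease $\USdim$ or increase $\LSdim$. If moreover $A^i=0$ for $i>0$, then $\USdim$ is upper and $\LSdim$ is lower semi-continuous. They expect that the condition on the grading is superfluous, and that $\Rdim$ and $\Ddim$ are upper semi-continuous too \cite[\S\S3.4, 4.6]{EL}; see also \cite{El}. We address three questions.

\begin{enumerate}
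\item Are the Serre dimensions semi-continuous in every family?
\item Which functions on $\Spec R$ occur as Serre dimensions?
\item Are the Rouquier and diagonal dimensions semi-continuous?
\end{enumerate}

\medskip
1) The answer is yes, in the following stronger sense.

\begin{definition}\label{def-eff}
A function $f\colon\Spec R\to[-\infty,+\infty)$ is \emph{effectively upper semi-continuous} if there are a finite tuple $t=(t_1,\dots,t_m)$ in $R$ and a recursively enumerable set $\cE\subset\Z[T_1,\dots,T_m]\times\Q$ such that
$$f(x)=\inf\{q\mid (p,q)\in\cE,\ p(t)\notin x\}.$$
\end{definition}

Thus $\{f<a\}$ is a union of principal open sets, and for rational $a$ an algorithm lists them.

\begin{theorem}[see Theorem \ref{thm-semi}]\label{intro-semi}
For every family $A$ over any commutative ring, the functions $\USdim\Perf(A_x)$ and $-\LSdim\Perf(A_x)$ are effectively upper semi-continuous.
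\end{theorem}

The same holds for the dimensions with respect to any endofunctor given by a perfect bimodule. This removes both additional assumptions of \cite[Theorem 6.15(b)]{EL}. The categorical entropy is upper semi-continuous as well.

\medskip
2) Outside a bounded range of values, Theorem \ref{intro-semi} is the only restriction. Most of the paper is devoted to proving this.

\begin{theorem}\label{intro-converse}
Let $k$ be a field that is not algebraic over a finite field. There is an integer $c>0$ with the following property. Let $R$ be a commutative $k$-algebra, and let $f\ge c$ and $g\le -c$ be real functions on $\Spec R$. A family $A$ over $R$ with
$$\USdim\Perf(A_x)=f(x),\qquad \LSdim\Perf(A_x)=g(x)\qquad\text{for all }x$$
exists if and only if $f$ and $-g$ are effectively upper semi-continuous.
\end{theorem}

In particular, the Serre dimension need not be constructible: it can take infinitely many values on the affine line (Example \ref{ex-line}). For general endofunctors we obtain a classification with no restriction on the ring or on the finite values (Theorem \ref{thm-endo}). For the Serre functor we do not compute $c$, and we do not know whether the assumption on $k$ is needed.

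\medskip
3) The answer is no, even for flat families of finite-dimensional algebras. In fact every constructible function with positive integer values is both the Rouquier and the diagonal dimension of some family of dg algebras (Theorem \ref{thm-rd}).

\medskip
Several ideas in the proofs come from earlier work. Subadditivity is the basic tool for the entropy \cite{DHKK} and for shifting numbers \cite{FF}. The model for Theorem \ref{intro-converse} is the description of the entropies of multidimensional shifts of finite type by Hochman and Meyerovitch \cite{HM}, and we borrow their encoding of a real number as a frequency. Finitely presented rings were realized as localizations of three-vertex algebras in \cite{NRS}. The device of lifting a module structure through such a localization, at the cost of replacing $Y$ by $Y\oplus Y[3]$, originates as far as we know in the counterexample \cite{OA} to the finitistic dimension conjecture. The use of a parameter of infinite order to make Ext groups vanish goes back to Schulz \cite{Sc}; see \cite{HSW} for a recent application. Serre dimensions of individual categories have been computed in \cite{El,KP,CES}, but for families we know of no result beyond \cite{EL}.

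Section \ref{sec-prelim} fixes notation and describes the inverse Serre functor of a gluing. Section \ref{sec-rd} answers the third question, and Section \ref{sec-semi} the first. In Section \ref{sec-endo} we construct endofunctors of prescribed dimension, and in Section \ref{sec-serre} we convert them into Serre functors.

\section{Preliminaries and notation}\label{sec-prelim}

\subsection{Families and kernels}
Modules are right modules unless stated otherwise. Tensor products are derived, $\otimes$ means $\otimes_R$, and $M_x=M\otimes k(x)$. We use the following facts from \cite[\S2.4]{EL}. Families are preserved by tensor products, opposites and base change. A module over a family is perfect if and only if it is perfect over $R$. The Serre bimodule $S_A=\RHom_R(A,R)$ is invertible and commutes with base change. We denote its inverse by $\Theta_A$.

A \emph{kernel} $K\colon A\to B$ between families is a perfect $A^{\op}\otimes B$-module. Kernels are composed from left to right, $KL=K\otimes_BL$, and composition commutes with base change. A perfect $B$-module is a kernel $R\to B$. External products are denoted by $\boxtimes$. A kernel $K\colon A\to B$ has three duals, all of them kernels $B\to A$:
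$$K^*=\RHom_R(K,R),\quad K^r=\RHom_B(K,B),\quad K^!=\RHom_{A^{\op}\otimes B}(K,A^{\op}\otimes B).$$
Every perfect module $M$ over a family $E$ satisfies $M^*\simeq S_E\otimes_E\RHom_E(M,E)$, because the free module does. Taking $E=B$ and $E=A^{\op}\otimes B$, we get $K^*\simeq S_BK^r\simeq S_BK^!S_A$. Therefore
\begin{equation}\label{eq-duals}
K^!\simeq K^r\Theta_A\simeq\Theta_BK^*\Theta_A,\qquad\text{and in particular}\quad A^!\simeq\Theta_A .
\end{equation}

We also need a consequence of \cite[Theorem 2.1]{Th}. Suppose that every object of a triangulated category $\cT$ is a summand of an object of a strictly full triangulated subcategory $\cT_0$. Then
\begin{equation}\label{eq-thomason}
Y\oplus Y[j]\in\cT_0\qquad\text{for all }Y\in\cT\text{ and all odd }j.
\end{equation}

\subsection{Growth of cohomological degrees}
Let $\eps=\pm1$. For a complex $M$ over a field put $d_\eps(M)=\sup\{\eps i\mid H^i(M)\ne0\}$, which is $-\infty$ if $M$ is acyclic. For a kernel $K$, let $\|K\|$ be the least integer $N\ge0$ such that $H^i(K_x)=0$ for all $x$ and all $|i|>N$. For $K\colon A\to A$ put
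$$\rho_\eps(K_x)=\lim_{n\to\infty}\frac{d_\eps(K_x^n)}n,\qquad
h_t(K_x)=\lim_{n\to\infty}\frac1n\ln\sum_i\dim H^i(K_x^n)e^{-it}.$$
These limits exist, and $h_t(K_x)$ is the entropy of the functor given by $K_x$. The upper and lower dimensions of $\Perf(A_x)$ with respect to this functor are $\rho_-(K_x)$ and $-\rho_+(K_x)$; see \cite[Theorem 6.11, Proposition 6.13]{EL}. The Serre dimensions are the case $K=S_A$. By \cite[Proposition 6.7]{EL} they are also given by
\begin{equation}\label{eq-sdim}
\USdim\Perf(A_x)=\rho_+(\Theta_{A,x}),\qquad \LSdim\Perf(A_x)=-\rho_-(\Theta_{A,x}).
\end{equation}

\subsection{Gluing}
Let $V\colon A_1\to A_2$ be a kernel, represented by an h-projective bimodule. The \emph{gluing along $V$} is the dg algebra $T=\left(\begin{smallmatrix}A_1&V\\0&A_2\end{smallmatrix}\right)$. Write $\Theta_i=\Theta_{A_i}$ and consider composable words in the letters
$$\Theta_1\colon A_1\to A_1,\quad \Theta_2\colon A_2\to A_2,\quad V\colon A_1\to A_2,\quad V^![-1]\colon A_2\to A_1.$$
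The \emph{length} of such a word is the number of its letters other than $V$.

\begin{lemma}\label{lem-glue}
The dg algebra $T$ is a family. As a bimodule over $A_1\times A_2$, the kernel $\Theta_T^n$ is an iterated extension of the words of length $n$, each taken once.

If $V=V_0\oplus V_1$, give $V_a$ weight $a$ and $V_a^!$ weight $-a$. Then $\Theta_T^n$ is a direct sum of weight components, and each component is an iterated extension of the words of that weight.
\end{lemma}

\begin{proof}
Put $B=A_1\times A_2$, and let juxtaposition mean $\otimes_B$. As $T=B\oplus V$ and $VV=0$, there is an exact sequence of $T$-bimodules
$$0\to TVT\to TBT\to T\to0,\qquad v\mapsto v\otimes1-1\otimes v.$$
The first two terms are induced from perfect $B$-bimodules, so $T$ is smooth. It is clearly compact. Bimodule duality commutes with induction, so by \eqref{eq-duals} the bimodule $\Theta_T$ is an extension of $T\Theta_BT$ and $TV^![-1]T$. Hence $\Theta_T^n$ is an iterated extension of the bimodules $TL_1T\cdots TL_nT$ with $L_i\in\{\Theta_B,V^![-1]\}$. Substituting $T=B\oplus V$ gives the words. For the last assertion, note that $T$ and the exact sequence are graded by weight, and repeat the argument with weight graded bimodules.
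\end{proof}

\section{Rouquier and diagonal dimension}\label{sec-rd}

As in \cite{EL}, $\langle G\rangle_n$ consists of the summands of objects built from finite sums of shifts of $G$ by $n$ cones. Over a field, $\Rdim\Perf(A)$ is the least $n$ such that $\Perf(A)=\langle G\rangle_n$ for some $G$. Similarly, $\Ddim\Perf(A)$ is the least $n$ such that the diagonal bimodule lies in $\langle F\boxtimes G\rangle_n$ for some perfect $F$ and $G$. One has $\Rdim\le\Ddim$, and $\Ddim\le n$ if $A$ is smooth and has a full exceptional collection of $n+1$ objects \cite[Propositions 4.10, 4.13]{EL}.

A function on $\Spec R$ is \emph{constructible} if it is constant on each member of a finite cover by sets of the form $Z=\{u_1=\dots=u_r=0,\ s\ne0\}$, where $u_i,s\in R$.

\begin{theorem}\label{thm-rd}
For every constructible function $\varphi\colon\Spec R\to\Z_{\ge1}$ there is a family $A$ with $A^i=0$ for $i>0$ such that
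$$\Rdim\Perf(A_x)=\Ddim\Perf(A_x)=\varphi(x)\qquad\text{for all }x.$$
\end{theorem}

\begin{proof}
Either dimension of a finite product of dg algebras is the maximum over the factors. So it suffices to construct, for $Z$ as above and $n\ge1$, a family whose two dimensions equal $n$ on $Z$ and are at most $1$ elsewhere.

Let $B=\End(\cO\oplus\dots\oplus\cO(n))=R^{n+1}\oplus J$ be the Beilinson algebra of $\mathbb P^n_R$, where $J$ is the ideal generated by the arrows. Let $\Lambda$ be the Koszul dg algebra of $u_1,\dots,u_r$. Put $A=R^{n+1}\oplus(J\otimes\Lambda)$, with the usual action of $R^{n+1}$ and the product
$$(a\otimes\xi)(b\otimes\eta)=s\,ab\otimes\xi\eta,\qquad a,b\in J.$$
Up to quasi-isomorphism this is an iterated gluing of $n+1$ copies of $R$. So it is a family, and $\Ddim\Perf(A_x)\le n$ for all $x$. There are three cases.

If some $u_i(x)\ne0$, then $\Lambda_x$ is acyclic, $A_x\simeq k(x)^{n+1}$, and both dimensions are zero.

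If all $u_i$ and $s$ vanish at $x$, then $A_x$ has zero differential and the ideal $I=(J\otimes\Lambda)_x$ has square zero. The bimodules $I$ and $A_x/I$ are sums of shifts of external products of one-dimensional modules, and these modules are perfect. Hence $\Ddim\le1$.

If $x\in Z$, we can rescale $J_x$ so that $s=1$. The unit and the augmentation of $\Lambda_x$ then give homomorphisms $B_x\to A_x\to B_x$ whose composite is the identity. So the extension of scalars $\Perf(A_x)\to\Perf(B_x)$ is essentially surjective, and
$$\Rdim\Perf(A_x)\ge\Rdim D^b(\coh\mathbb P^n_{k(x)})\ge n$$
by Rouquier's lower bound \cite[Theorem 3.2(2)]{EL}.
\end{proof}

\begin{example}
For $R=k[s]$ and $r=0$ we get the familiar flat degeneration of the Beilinson algebra to an algebra with radical square zero. Both dimensions equal $n$ for $s\ne0$ and are at most $1$ for $s=0$. For $n\ge2$ they are not upper semi-continuous.
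\end{example}

\section{Semi-continuity}\label{sec-semi}

Theorem \ref{intro-semi} is the case $K=S_A$ of the following result.

\begin{theorem}\label{thm-semi}
Let $A$ be a family over a commutative ring $R$ and let $K\colon A\to A$ be a kernel.
\begin{enumerate}
\item[(a)] The functions $\rho_\pm(K_x)$, and $h_t(K_x)$ for each $t\in\R$, are upper semi-continuous on $\Spec R$.
\item[(b)] The functions $\rho_\pm(K_x)$ are effectively upper semi-continuous.
\end{enumerate}
\end{theorem}

We need two lemmas. The first one takes the place of the grading assumption in \cite{EL}. Write $p_M(z)=\sum_i\dim H^i(M)z^i$.

\begin{lemma}\label{lem-product}
For every family $A$ there are a Laurent polynomial $\pi_A\ne0$ with nonnegative coefficients and an integer $\gamma_A\ge0$ with the following property. For all $x$ and all perfect right and left $A_x$-modules $M$ and $N$,
$$p_{MN}\le\pi_A\,p_M\,p_N\ \text{ coefficientwise},\qquad d_\eps(MN)\le d_\eps(M)+d_\eps(N)+\gamma_A.$$
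The same $\gamma_A$ serves for every finite product of copies of $A$ and for every base change of $A$.
\end{lemma}

\begin{proof}
The diagonal bimodule is a summand of an iterated extension of finitely many bimodules $(A\otimes A)[-m_j]$. This remains true after base change. So $MN=M\otimes_{A_x}A_x\otimes_{A_x}N$ is a summand of an iterated extension of the complexes $(M\otimes_{k(x)}N)[-m_j]$. Take $\pi_A=\sum z^{m_j}$ and $\gamma_A=\max|m_j|$. A tensor product over a product of algebras is the direct sum of the tensor products over the factors, which gives the last assertion.
\end{proof}

A bounded complex $F$ of finitely generated projective $R$-modules can be \emph{presented} by matrices: $F^i$ is the image of an idempotent matrix $e_i$ of size $n_i$, and the differential is extended by zero to a matrix $\partial_i$. Then
\begin{equation}\label{eq-rank}
\dim H^i(F_x)=n_i-\rk_x\operatorname{diag}(1-e_i,\partial_i,\partial_{i-1}).
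\end{equation}
In particular the left side is upper semi-continuous in $x$.

\begin{lemma}\label{lem-finite-data}
Suppose that $K$ lies in the triangulated subcategory generated by $A\otimes A$, without taking summands. Then there are a finite tuple $t$ in $R$ and an algorithm which, given $n$, produces matrices of integer polynomials whose values at $t$ present a complex quasi-isomorphic to $K^n$.
\end{lemma}

\begin{proof}
We may write $K=A\otimes V\otimes A$, where $V$ is free with a homogeneous basis $v_1,\dots,v_l$ and $dv_i\in\sum_{j<i}Av_jA$. Then
$$K^n=A\otimes V\otimes A\otimes\dots\otimes V\otimes A,$$
and the differential is $d_0+\delta$. Here $d_0$ comes from $A$, and $\delta=\delta_1+\dots+\delta_n$. The operator $\delta_s$ is a finite sum of terms that lower the index in the $s$-th copy of $V$ and multiply the two adjacent copies of $A$ by homogeneous elements from a fixed finite set.

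Choose a homotopy equivalence $A'\to A$, where $A'$ is a bounded complex of finitely generated projective $R$-modules. Put $\tilde A=A\oplus\Cone(\mathrm{id}_{A'})$. The natural map $A'\to\tilde A$ is a degreewise split injection and a homotopy equivalence. Hence $\tilde A\cong A'\oplus A''$ with $A''$ contractible. Let $e$ be the projector onto $A'$. Let $h$ be a contraction of $A''$ with $h^2=0$, extended by zero on $A'$.

Replace each copy of $A$ in $K^n$ by $\tilde A$, letting all multiplications (including multiplication by $1$) act by zero on the cone. This adds only contractible summands. Consider the homotopy $H=\sum e\otimes\dots\otimes e\otimes h\otimes1\otimes\dots\otimes1$, acting on the copies of $\tilde A$. A product in which some $\delta_s$ occurs $l$ times is zero, so $H\delta$ is nilpotent. By the homological perturbation lemma \cite{Cr}, $K^n$ is homotopy equivalent to $A'\otimes V\otimes\dots\otimes V\otimes A'$ with the differential
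$$d_0+\sum_{0\le j<nl}\pm\, e^{\otimes(n+1)}\,\delta(H\delta)^j\,e^{\otimes(n+1)}.$$

Expand this into tensor products of operators, and discard the terms in which some $\delta_s$ occurs $l$ times. In each remaining term a given copy of $\tilde A$ undergoes fewer than $2l$ multiplications. They are separated by products of $e$ and $h$, and each such product is $1$, $e$, $h$ or $0$. So only finitely many endomorphisms of $A'$ appear, independently of $n$. Fix a presentation of $A'$, and let $t$ consist of the entries of its matrices and of the matrices of these endomorphisms. The expansion is then the required algorithm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-semi}]
(a) By Lemma \ref{lem-product} the two numerators below are subadditive in $n$, with values in $[-\infty,\infty)$. Fekete's lemma gives
\begin{equation}\label{eq-inf}
\rho_\eps(K_x)=\inf_{n\ge1}\frac{d_\eps(K_x^n)+\gamma_A}{n},\qquad
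h_t(K_x)=\inf_{n\ge1}\frac{\ln\big(\pi_A(e^{-t})\,p_{K_x^n}(e^{-t})\big)}{n}.
\end{equation}
Each $K^n$ is perfect over $R$. By \eqref{eq-rank} these are infima of upper semi-continuous functions, so they are upper semi-continuous.

(b) Replacing $K$ by $K\oplus K[\eps]$ does not change $d_\eps(K_x^n)$. By \eqref{eq-thomason} we may therefore apply Lemma \ref{lem-finite-data}. Using minors in \eqref{eq-rank}, we can compute for each $n\ge1$ and $j\in\Z$ a finite list of polynomials $p$ such that $d_\eps(K_x^n)\le j$ if and only if $p(t)\notin x$ for some $p$ in the list. Let $\cE$ consist of all the resulting pairs $(p,(j+\gamma_A)/n)$, and use \eqref{eq-inf}.
\end{proof}

\section{Dimension with respect to an endofunctor}\label{sec-endo}

In this section we prove the converse of Theorem \ref{thm-semi}(b).

\begin{theorem}\label{thm-endo}
Let $R$ be a commutative ring and $\eps=\pm1$. A function $f\colon\Spec R\to\R$ equals $\rho_\eps(K_x)$ for some family $A$ and some kernel $K\colon A\to A$ if and only if it is bounded and effectively upper semi-continuous.
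\end{theorem}

For Section \ref{sec-serre} we need a version with uniform constants.

\begin{proposition}\label{prop-machine}
There are a family $A_\Z$ over $\Z$ and an integer $c_1>0$ with the following property. Let $R$ be a commutative ring, let $\eps=\pm1$, and let $f\ge c_1$ be effectively upper semi-continuous on $\Spec R$. Then there are a finite product $A$ of copies of $A_\Z\otimes_\Z R$ and a kernel $K=K_0\Sigma\colon A\to A$ such that
\begin{enumerate}
\item $\|K_0\|\le c_1$, and $\Sigma$ is a direct sum of shifts of the diagonal bimodules of the factors of $A$, one for each factor;
\item $\rho_\eps(K_x)=f(x)$ and $\rho_{-\eps}(K_x)\le c_1$ for all $x$.
\end{enumerate}
\end{proposition}

The powers of $K$ will describe the runs of an automaton with stacks and a register. We first realize the stacks and the register by kernels.

\subsection{Stacks}

\begin{proposition}\label{prop-stack}
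There are a family $C$ over $\Z$, with $H^0(C_x)\ne0$ for all $x$, and kernels $P_0,P_1,Q_0,Q_1\colon C\to C$ such that
$$P_aQ_a\simeq C\oplus C[3],\qquad P_aQ_b\simeq0\quad\text{for }a\ne b.$$
\end{proposition}

\begin{proof}
We construct $C$ and, for $D=C\times C$, kernels $P\colon D\to C$ and $Q\colon C\to D$ with $PQ\simeq D\oplus D[3]$. The two components of $P$ and of $Q$ are then as required.

\emph{Step 1: a large ring with a short presentation.} Call a presentation of a ring \emph{simple} if each relation has one of the three forms
$$x_ix_j-x_k,\qquad x_i+x_j-x_k,\qquad x_i-1.$$
Suppose that a presentation is written with $L$ symbols in total, its relations being signed sums of monomials. Introducing a generator for each partial product and partial sum turns it into a simple presentation with $O(L)$ generators.

Let $m=2^d$ and $N=m^3$. Denote by $r_\sigma$, for $\sigma\in\{1,2,3\}\times\{1,\dots,m\}^3$, the above expressions in $x_1,\dots,x_m$. Put
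$$U=\Z\langle x_i,z_\sigma\rangle/(z_\sigma r_\sigma),\qquad \Lambda=M_N(U).$$
We claim that $\Lambda$ has a presentation with $O(d^2)$ symbols.

The ring $M_N(\Z)=M_m(\Z)^{\otimes3}=M_2(\Z)^{\otimes3d}$ has one, given by $3d$ commuting systems of $2\times2$ matrix units. Adjoin elements $X_1,Z_1,Z_2,Z_3$ that commute with the diagonal matrix units of all $3d$ factors. Require also that $X_1$ commute with all matrix units of the last $2d$ factors. The result is the matrix ring over $\Z\langle x_i,z_\sigma\rangle$. In it $X_1$ and $Z_s$ are the diagonal matrices whose entries in position $(i,j,k)$ are $x_i$ and $z_{(s,i,j,k)}$. Let $X_2$ and $X_3$ be the conjugates of $X_1$ by the involutions exchanging the first copy of $M_m(\Z)$ with the second and the third. Each of these involutions is a product of $d$ transpositions of two factors $M_2(\Z)$. Each transposition is a sum of four monomials, and we add it as a generator. The three relations
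$$Z_1(X_1X_2-X_3)=Z_2(X_1+X_2-X_3)=Z_3(X_1-1)=0$$
now give $\Lambda$, which proves the claim. Fix a simple presentation of $\Lambda$ with generators $y_1,\dots,y_l$, where $l=O(d^2)$.

\emph{Step 2: the algebra $C$ and the kernel $P$.} Take the quiver with arrows $a_0,\dots,a_l\colon0\to1$ and $b_0,\dots,b_l\colon1\to2$. In the free abelian group on the paths $a_ib_j$, consider the elements $a_ib_0-a_0b_i$ and the homogenized relations of $\Lambda$, which have the forms
$$a_ib_j-a_kb_0,\qquad(a_i+a_j-a_k)b_0,\qquad(a_i-a_0)b_0 .$$
Add arrows $0\to2$ of degree $-1$ whose differentials form a basis of the subgroup that these elements generate. Let $C$ be the resulting dg path algebra. It is free of finite rank over $\Z$, its cohomology lies in degree zero, and $H^0(C_x)\ne0$ for all $x$.

The standard resolution of a dg path algebra has one generator for each vertex and each arrow. It exhibits the diagonal bimodule of $D=C\times C$ as an iterated extension of bimodules $De_v\otimes e_wD[j]$ with $0\le j\le2$. Hence $C$ and $D$ are smooth, and
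\begin{equation}\label{eq-hh}
\Hom_{\Perf(D^{\op}\otimes D)}(D,D[4])=0.
\end{equation}

The ring $\bar D=H^0(D)$ has a simple presentation with $O(l^3)=O(d^6)$ generators. Fix $d$ so large that this number is at most $m=2^d$, and add generators equal to $1$ until there are exactly $m$. Then
$$\bar D=\Z\langle x_1,\dots,x_m\rangle/(r_\sigma,\ \sigma\in I)$$
for some set $I$. Define $\pi\colon U\to\bar D$ by $x_i\mapsto x_i$, by $z_\sigma\mapsto1$ for $\sigma\in I$, and by $z_\sigma\mapsto0$ for $\sigma\notin I$.

Let $P$ have the left module $\bar D^N$ of row vectors at each of the three vertices. The arrows $a_0,b_0$ act by the identity. For $i>0$ the arrows $a_i,b_i$ act by the matrix $\pi(y_i)$, and the arrows of degree $-1$ act by zero. This bimodule is finitely generated over $\Z$, so it is a kernel $D\to C$.

\emph{Step 3: a Verdier quotient.} We compose maps of left modules from left to right. Let $\cT=\Perf(C^{\op})$, let $\Pi=P\otimes_C-\colon\cT\to\Perf(D^{\op})$, and let $\cN$ be the kernel of $\Pi$. The idempotent completion $\cS$ of $\cT/\cN$ is triangulated, and $\Pi$ extends to it \cite{BS}. By \eqref{eq-thomason}, $\Pi$ kills no nonzero object of $\cS$. Therefore it reflects isomorphisms.

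In particular $a_0$ and $b_0$ identify $Ce_0$, $Ce_1$ and $Ce_2$ in $\cS$. By the relations of $C$, the assignment $y_i\mapsto a_i=b_i$ defines an action of $\Lambda$ on this object. The functor $\Pi$ takes it to the action on $\bar D^N$ through $\pi$. The first diagonal matrix unit of $\Lambda$ cuts out an object $Y\in\cS$ with an action of $U$, such that $\Pi(Y)=\bar D$ and $U$ acts on it through $\pi$.

For $\sigma\in I$ we have $\Pi(z_\sigma)=1$. So $z_\sigma$ is invertible on $Y$, and the relation $z_\sigma r_\sigma=0$ forces $r_\sigma=0$ on $Y$. Thus the $x_i$ define an action of $\bar D$ on $Y$, which $\Pi$ takes to the action of $\bar D$ on itself by right multiplication.

\emph{Step 4: the kernel $Q$.} For each of the six vertices $v$ of $D$ put $Y_v=Ye_v\oplus Ye_v[3]$. These objects lie in $\cT/\cN$ by \eqref{eq-thomason}. The arrows of degree zero act on them and satisfy the relations of $\bar D$.

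We lift this diagram to $\cT$, treating the two components of the quiver separately. By the calculus of fractions, finitely many morphisms $Y_0\to Y_1$ have a common denominator $Y_1\to Y_1'$ with cone in $\cN$. After replacing $Y_1$ by $Y_1'$ they are morphisms of $\cT$. Do the same for the morphisms $Y_1\to Y_2$. The relations are now finitely many morphisms $Y_0\to Y_2$ of $\cT$ that vanish in $\cT/\cN$. They vanish in $\cT$ after one more replacement of $Y_2$ of the same kind.

Represent the $Y_v$ by h-projective modules and the arrows by chain maps. Let each arrow of degree $-1$ act by a null-homotopy of its differential. As a graded algebra $D$ is a path algebra without relations, so this makes $Q=\bigoplus Y_v$ a dg bimodule. It is perfect over $\Z$, hence a kernel $C\to D$.

By construction the cohomology of $PQ$ consists of the diagonal $\bar D$-bimodule in degrees $0$ and $-3$. Since $D^{\op}\otimes D$ lies in nonpositive degrees, truncation gives a triangle $D[3]\to PQ\to D\to D[4]$. It splits by \eqref{eq-hh}.
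\end{proof}

From now on we fix $\eps$ and extend scalars to $R$. If $\eps=-1$, we replace $Q_a$ by $Q_a[-3]$. Then $P_aQ_a\simeq W\otimes C$, where $W=R\oplus R[3\eps]$ has $d_\eps(W_x)=0$.

Read $P_a$ as ``push the bit $a$ on a stack'' and $Q_a$ as ``pop the bit $a$''. Given a word in these letters, repeatedly cancel adjacent pairs $P_aQ_b$. If a pair with $a\ne b$ is met, the kernel of the word is zero. Otherwise we call the word \emph{consistent}: it is a possible history of a stack with suitable initial content. The kernel of a consistent word is
\begin{equation}\label{eq-reduced}
W^{\otimes i}\otimes(Q\cdots Q\,P\cdots P),
\end{equation}
where only the unmatched letters remain. It is nonzero in every fibre, because suitable pushes on the left and pops on the right turn it into $W^{\otimes i'}\otimes C$.

\subsection{The register}
Let $f$ be given by $t$ and $\cE$ as in Definition \ref{def-eff}. Let $H$ be the path algebra of the quiver with three arrows $\alpha_1,\alpha_2,\alpha_3\colon0\to1$. For $y,z\in R$, let $\Pt(y,z)$ be the $H$-module with $R$ at both vertices on which the arrows act by $1,y,z$. We use the following kernels $H\to H$.
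\begin{itemize}
\item \emph{Arithmetic.} Each of the operations $y\mapsto t_iy$, $y\mapsto1$ and $z\mapsto z\pm y$ on the modules $\Pt(y,z)$ is the restriction along an endomorphism of $H$ that is linear in the arrows. Its kernel is $H$ with a twisted right action.
\item \emph{Clear.} The kernel $He_0\boxtimes\Pt(1,0)$ takes $\Pt(y,z)$ to $\Pt(1,0)$.
\item \emph{Test.} The kernel $[He_0\xrightarrow{\alpha_3}He_1]\boxtimes\Pt(1,0)$, with the two-term complex placed in degrees $\{0,-\eps\}$, takes $\Pt(y,z)$ to $[R\xrightarrow{z}R]\otimes\Pt(1,0)$.
\end{itemize}
A test \emph{passes at $x$} if $z\in x$. In that case the factor $[R\xrightarrow{z}R]_x$ has $d_\eps=0$, and otherwise it is acyclic.

Put $A_\Z=C^{\otimes6}\otimes H$, taken over $\Z$. An \emph{instruction} is an endokernel of $A_\Z\otimes_\Z R$ that is either the diagonal, or one of the stack or register kernels acting on a single factor. The stack kernels come from a fixed list over $\Z$, and the register kernels have norm at most $1$. By Lemma \ref{lem-product} there is an absolute constant $c_1$ such that every instruction has norm at most $c_1$, and
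\begin{equation}\label{eq-norm}
\|w\|\le c_1(u+1)\quad\text{for every word $w$ of $u$ letters on any one of the seven factors.}
\end{equation}

\subsection{The automaton}
Assume that $f\ge c_1$. Since $\Spec R$ is quasi-compact, there is an integer $M\ge\sup f$. For a sequence of bits $b=(b_1,b_2,\dots)$ put $\beta_j=\sum_{i\le j}b_i2^{-i}$ and $\beta=\lim\beta_j$.

Consider the following algorithm with input $b$. It runs through all $(p,q)\in\cE$ and all $j\ge1$. Whenever $M\beta_j>q$, it computes $z=p(t)$ in the register and performs a test. Then
\begin{equation}\label{eq-pass}
\text{all tests pass at }x\iff M\beta\le f(x).
\end{equation}

We implement this algorithm by a deterministic machine with finitely many states and four stacks, called the \emph{verifier}. It starts with only a bottom marker on each stack and never halts. At step $i$ it reads $b_i$ and the top symbols of its stacks, replaces these symbols by words, changes its state, and issues at most one register instruction. Four stacks suffice: two simulate the tape of a Turing machine, and the other two take turns collecting the input, one being filled while the other is copied to the tape.

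Let $\mu_j(x)$ be the maximum of $M\beta_j$ over the words $b_1\dots b_j$ for which all tests in the first $j$ steps pass at $x$. By \eqref{eq-pass} and the compactness of $\{0,1\}^{\mathbb N}$,
\begin{equation}\label{eq-mu}
\limsup_{j\to\infty}\mu_j(x)\le f(x).
\end{equation}

The remaining two stacks are the \emph{counter} and the \emph{log}. The counter holds pairs of bits $(o_1,b_1),(o_2,b_2),\dots$, listed from the top. The automaton works in \emph{rounds}, which consist of the following moves.
\begin{itemize}
\item \emph{Open.} Clear the register. Push markers on the log and on the four stacks of the verifier, and put the verifier in its initial state. Continue with a forward move.
\item \emph{Forward.} Pop a pair $(o,b)$ from the counter and make one step of the verifier with input bit $b$. Push on the log a record of $(o,b)$ and of the transition used. Continue with a forward move if $o=1$, and with a backward move if $o=0$.
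\item \emph{Backward.} Pop a symbol from the log. If it is a record, undo the recorded changes to the stacks of the verifier, push $(1-o,b)$ on the counter, and make another backward move. If it is the marker, pop the other four markers and end the round.
\end{itemize}

Encode the symbols of each stack by bit strings of a fixed length. The automaton then becomes a finite directed graph $\Gamma$ whose edges are labelled by instructions. Reading a symbol is represented by branching into all the possible sequences of pops. By inserting diagonal instructions we arrange that every move has the same number $\ell\ge2$ of edges.

The graph has a vertex \emph{start}, at which rounds begin and end. We let the forward moves that read $(o,b)=(0,1)$ end at a separate vertex \emph{pay}, and we call an arrival at this vertex a \emph{payment}. Between two payments a path must visit start.

Let $A$ be the product of copies of $A_\Z\otimes_\Z R$ indexed by the vertices of $\Gamma$. Let $K_0$ be the direct sum over the edges $v\to w$ of their instructions, regarded as kernels from factor $v$ to factor $w$. Let $\Sigma$ be the shift $[-6\ell M\eps]$ on the factor pay and the identity on the other factors. Put $K=K_0\Sigma$. For a path $\omega$, denote by $K_\omega$ the composite of its instructions. Then $K^n$ is a direct sum over the paths with $n$ edges, and
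\begin{equation}\label{eq-paths}
d_\eps(K_x^n)=\max_{|\omega|=n}\Big(6\ell M\cdot\#\{\text{payments of }\omega\}+d_\eps(K_{\omega,x})\Big).
\end{equation}

\subsection{Computation of the dimension}

\begin{proof}[Proof of Proposition \ref{prop-machine}]
Property (1) holds by construction. The shifts in $\Sigma$ can only decrease $d_{-\eps}$, so \eqref{eq-norm} gives $\rho_{-\eps}(K_x)\le c_1$. It remains to prove that $\rho_\eps(K_x)=f(x)$.

Consider first a path consisting of $r\ge1$ complete rounds whose stack words are consistent. The \emph{level} of a round is its number of forward moves. A round of level $i$ has $2\ell(i+1)$ edges. It runs the verifier on $b_1\dots b_i$ and contains a payment exactly when $b_i=1$. All its pushes and pops outside the counter cancel. On the counter it preserves $b$ and replaces the initial segment $1\dots10$ of $o$ by $0\dots01$; that is, it adds $1$ to the binary number $o$. Hence the number of rounds of level $i$ is within $1$ of $r2^{-i}$, and so is the number of rounds of level greater than $i$.

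If $J$ is the highest level, then exactly $4J$ stack letters are unmatched, all on the counter. The register word begins with a clear. Its fibre at $x$ is therefore zero if some test fails at $x$, and has $d_\eps=0$ otherwise. Put
$$\tau_j=\sum_{i\le j}2\ell(i+1)2^{-i},\qquad\text{so that }\tau_j\to6\ell.$$

\emph{Lower bound.} Choose $b$ with $M\beta=f(x)$. Let $\omega$ consist of the first $2^j-1$ rounds starting from $o=0$. It has $2^{j-i}$ rounds of each level $i\le j$, so it has $2^j\tau_j$ edges and $2^j\beta_j$ payments. All tests pass at $x$ by \eqref{eq-pass}. The kernels \eqref{eq-reduced} are nonzero, so \eqref{eq-norm} gives $d_\eps(K_{\omega,x})\ge-c_1(4j+6)$. By \eqref{eq-paths},
$$\rho_\eps(K_x)\ge\lim_{j\to\infty}\frac{6\ell M\,2^j\beta_j-c_1(4j+6)}{2^j\tau_j}=f(x).$$

\emph{Upper bound.} Fix $j$. The terms $O(1)$ below may depend on $j$ but not on the path. Let $\omega$ be a path with $n$ edges and $K_{\omega,x}\ne0$. Cut it at its first and last visits to start. This gives an initial piece, $r$ complete rounds and a final piece. If $\omega$ does not visit start, all of it counts as the initial piece. Let $n'$ be the total number of edges in the two end pieces and, if $r\ge1$, in one round of the highest level. Applying the description above to the complete rounds, and \eqref{eq-norm} and Lemma \ref{lem-product} to the letters that remain, we get
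$$d_\eps(K_{\omega,x})\le c_1n'+O(1),\qquad n-n'\ge\tau_jr-O(1).$$

The end pieces contain at most two payments. If $r\ge2^j$, some round has level greater than $j$. Its tests pass at $x$, so $M\beta_j\le\mu_j(x)$, and the number of payments is at most $r(\beta_j+2^{-j})+O(1)$. If $r<2^j$, the number of payments is $O(1)$. In both cases
$$6\ell M\cdot\#\{\text{payments}\}\le\lambda_j(n-n')+O(1),\qquad\text{where }\lambda_j=\frac{6\ell}{\tau_j}\big(\mu_j(x)+M2^{-j}\big).$$
Now \eqref{eq-paths} gives $\rho_\eps(K_x)\le\max(\lambda_j,c_1)$. Letting $j\to\infty$, and using \eqref{eq-mu} and $f\ge c_1$, we obtain $\rho_\eps(K_x)\le f(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-endo}]
Suppose that $f(x)=\rho_\eps(K_x)$ is real valued. Then no $K_x$ is nilpotent, so $|f|\le\|K\|+\gamma_A$ by Lemma \ref{lem-product}. By Theorem \ref{thm-semi}, $f$ is effectively upper semi-continuous. Conversely, choose an integer $a$ with $f+a\ge c_1$. Apply Proposition \ref{prop-machine} to $f+a$ and replace $K$ by $K[\eps a]$.
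\end{proof}

\section{Serre dimension}\label{sec-serre}

By Lemma \ref{lem-glue}, the Serre functor of a gluing along $K$ involves $K^!$ and $\Theta_A$ as well as $K$. We have no control over words that mix these letters. We will arrange for the unwanted words to vanish, using an object that is orthogonal to almost all of its Serre translates. In this section $k$ is a field that is not algebraic over a finite field, and $R$ is a $k$-algebra.

\begin{lemma}\label{lem-wander}
There are a family $B$ over $k$ and a perfect $B$-module $X$ such that the complex $X\Theta_B^iX^r=\RHom_B(X,X\Theta_B^i)$ is acyclic for $i\notin\{0,-1\}$ and is quasi-isomorphic to $\Omega=k\oplus k[-1]$ for $i=0$.
\end{lemma}

\begin{proof}
The field $k$ contains $\Q$ or some $\mathbb F_p(u)$. Over each of these fields there is an elliptic curve of positive rank; for $\mathbb F_p(u)$ see \cite{Ul}. So there is an elliptic curve $E$ over $k$ with a non-torsion line bundle $\nu$ of degree zero. The ruled surface $Y=\mathbb P_E(\cO\oplus\nu)$ contains $E$ as a section with normal bundle $\nu$.

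Choose $B$ with $\Perf(B)\simeq D^b(\coh Y)$, and let $X=\cO_E$. By adjunction $\omega_Y|_E\cong\nu^{-1}$, so $X\Theta_B^i$ is the line bundle $\nu^i$ on $E$, shifted by $[-2i]$. The complex $\RHom_Y(\cO_E,\nu^i)$ is an extension of $R\Gamma(E,\nu^i)$ and $R\Gamma(E,\nu^{i+1})[-1]$. The lemma follows, because a nontrivial line bundle of degree zero on $E$ has no cohomology.
\end{proof}

We extend the scalars of $B$, $X$ and $\Omega$ to $R$.

\begin{proposition}\label{prop-serre}
There is a constant $c_2$, depending only on $k$, with the following property. Let $A$ be a finite product of copies of $A_\Z\otimes_\Z R$, and let $K=K_0\Sigma$ satisfy condition \textup{(1)} of Proposition \ref{prop-machine}. Then there is a family $T$ over $R$ such that for both signs $\eta=\pm1$ and all $x$
$$\frac{\rho_\eta(K_x)+1+2\eta}{3}\le\rho_\eta(\Theta_{T,x})\le\max\left(\frac{\rho_\eta(K_x)+1+2\eta}{3},\ c_2\right).$$
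\end{proposition}

\begin{proof}
\emph{Step 1: construction of $T$.} Put $A_1=A\otimes B$ and $L=K\boxtimes(X^rX)\colon A_1\to A_1$. By Lemma \ref{lem-wander},
\begin{equation}\label{eq-L}
L^n\simeq\Omega^{\otimes(n-1)}\otimes\big(K^n\boxtimes X^rX\big),\qquad L\,\Theta_1^j\,L\simeq0\quad\text{for }j\ge1.
\end{equation}
Let $G$ be the gluing of two copies of $A_1$ along $N=L\Theta_1^{-1}$. Denote by $e'$ and $e''$ the idempotents of the first and the second copy. The kernels $I_1=e'G$ and $I_0=e''G$ from $A_1$ to $G$ have $I_1^r=Ge'$ and $I_0^r=Ge''$. Thus
\begin{equation}\label{eq-I}
I_aI_a^r\simeq A_1,\qquad I_1I_0^r\simeq N,\qquad I_1\Theta_G^{-1}I_0^r\simeq(e''Ge')^*=0 .
\end{equation}
Put $A_2=G\otimes B$. Let $T$ be the gluing along $V=V_0\oplus V_1\colon A_1\to A_2$, where
$$V_0=I_0\boxtimes X,\qquad V_1=(I_1\boxtimes X)\,\Theta_2^{-2}.$$

\emph{Step 2: the nonzero words.} A word from $A_1$ to $A_1$ is a product of \emph{loops}. A loop is either $\Theta_1$ or a word $V_a\Theta_2^jV_b^![-1]$ with $j\ge0$; the latter has length $j+1$ and weight $a-b$. By \eqref{eq-duals},
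$$V_a\Theta_2^jV_b^![-1]\simeq\big(X\Theta_B^iX^r\big)[-1]\otimes\big(I_a\Theta_G^iI_b^r\big)\Theta_1,\qquad i=j-2a+2b.$$
This vanishes unless $i\in\{0,-1\}$. The case $i=-1$ forces $(a,b)=(1,0)$, and then it vanishes by \eqref{eq-I}. So only two kinds of loops remain:
\begin{itemize}
\item the \emph{short} loops $\Theta_1$ and $\Omega[-1]\otimes\Theta_1$, of length $1$ and weight $0$;
\item one \emph{long} loop $L'=\Omega[-1]\otimes L$, of length $3$ and weight $1$.
\end{itemize}
By \eqref{eq-L} we have $\rho_\eta(L'_x)=\rho_\eta(K_x)+2d_\eta(\Omega)+\eta=\rho_\eta(K_x)+1+2\eta$.

Among the words from $A_1$ to $A_1$ of length $3n$ and weight $n$, only $(L')^n$ can be nonzero. By Lemma \ref{lem-glue} it is a direct summand of the complex $\Theta_T^{3n}$. This proves the lower bound.

By \eqref{eq-L}, the long loops in a nonzero word are consecutive. So a nonzero word consists of at most two single letters $V_a$ or $V_b^![-1]$ and at most five blocks: a power of $\Theta_2$, short loops, long loops, short loops, and a power of $\Theta_2$. Choose any real number
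$$\lambda>\max\big(\rho_\eta(L'_x)/3,\ \rho_\eta(\Theta_{1,x})+2,\ \rho_\eta(\Theta_{2,x})\big).$$
A block of length $u$ has $d_\eta\le\lambda u+O(1)$ at $x$. By Lemma \ref{lem-product}, every word of length $n$ has $d_\eta\le\lambda n+O(1)$, with a constant independent of the word. Hence $\rho_\eta(\Theta_{T,x})\le\lambda$.

\emph{Step 3: uniformity.} It remains to bound $\rho_\eta(\Theta_{1,x})$ and $\rho_\eta(\Theta_{2,x})=\rho_\eta(\Theta_{G,x})+\rho_\eta(\Theta_{B,x})$ in terms of $k$ alone. The algebra $A_1$ is a product of base changes of one fixed $k$-algebra. So $\gamma_{A_1}$, $\|\Theta_1^{\pm1}\|$, $\rho_\eta(\Theta_{1,x})$ and $\rho_\eta(\Theta_{B,x})$ admit such bounds.

Regard $\Sigma$ as a kernel on $A_1$. It commutes with $\Theta_1$, so $N=N_0\Sigma$ and $N^!=\Sigma^{-1}N_0^!$, where $N_0=(K_0\boxtimes X^rX)\Theta_1^{-1}$. By Lemma \ref{lem-product} and \eqref{eq-duals}, the norms of $N_0$ and $N_0^!$ are bounded in terms of $k$.

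Apply Lemma \ref{lem-glue} to $G$. The factors $\Sigma$ and $\Sigma^{-1}$ cancel in each subword $N\Theta_1^jN^!$, so at most two of them survive in any word. Apart from these, a word of length $n$ has at most $2n+1$ letters, each of bounded norm. Lemma \ref{lem-product} now gives the required bound on $\rho_\eta(\Theta_{G,x})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-converse}]
The condition is necessary by Theorem \ref{intro-semi}. For sufficiency, let $c$ be an integer with $c\ge\max(c_1+1,c_2)$.

Apply Proposition \ref{prop-machine} with $\eps=1$ to the function $3f-3\ge c_1$, and then apply Proposition \ref{prop-serre}. We get a family $T_+$ with $\rho_+(\Theta_{T_+,x})=f(x)$ and $\rho_-(\Theta_{T_+,x})\le c$. In the same way, $\eps=-1$ and the function $-3g+1$ give a family $T_-$ with $\rho_-(\Theta_{T_-,x})=-g(x)$ and $\rho_+(\Theta_{T_-,x})\le c$.

For a product of algebras, $\rho_\eta(\Theta)$ is the maximum over the factors. By \eqref{eq-sdim}, the family $T_+\times T_-$ has upper Serre dimension $f$ and lower Serre dimension $g$.
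\end{proof}

\begin{example}\label{ex-line}
Let $R=k[u]$, and let $\lambda\in k^\times$ have infinite order. The pairs
$$\Big(\prod_{1\le i<n}(u-\lambda^i),\ c+\frac1n\Big),\qquad n\ge1,$$
define an effectively upper semi-continuous function, with $t=(u,\lambda)$. So there is a family over the affine line whose upper Serre dimension is $c+1/n$ at $u=\lambda^n$ for each $n\ge1$, and $c$ at all other points. This function is not constant on any nonempty open set.
\end{example}

\begin{remark}
The constant function $c+\sqrt2$ is effectively upper semi-continuous. So the case $R=k$ of Theorem \ref{intro-converse} also shows that the rationality part of \cite[Conjecture 5.9]{EL} fails.
\end{remark}

\begin{remark}
The assumption on $k$ enters only through Lemma \ref{lem-wander}. A pair $(B,X)$ with the same properties over $\Z$ would give Theorem \ref{intro-converse} for every commutative ring. We do not know whether such a pair exists, even over a finite field.
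\end{remark}

\end{document}
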